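\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\def\R{\mathbb{R}} \def\E{\mathbb{E}} \def\P{\mathbb{P}} \def\d{\mathrm{d}}
\def\N{\mathcal{N}} \def\cG{\mathcal{G}} \def\sP{\mathsf{P}}
\def\X{\mathbf{X}} \def\y{\mathbf{y}} \def\z{\mathbf{z}} \def\b{\mathbf{b}}
\def\bt{\boldsymbol{\theta}} \def\eps{\varepsilon}
\def\beps{\boldsymbol{\varepsilon}}
\def\KL{\mathrm{KL}} \def\FI{\mathrm{FI}} \def\LSI{\mathrm{LSI}}
\def\mse{\mathrm{mse}} \def\ymse{\mathrm{ymse}} \def\Crit{\mathrm{Crit}}
\def\Var{\operatorname{Var}} \def\Tr{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Equilibrium of adaptive Langevin diffusions by comparison:\\
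A short proof of the replica-symmetric limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Ko, Loureiro, Lu and Shen proved that Langevin dynamics for a
high-dimensional Bayesian linear model reach a replica-symmetric fixed point
whenever their dynamical mean-field equations are approximately
time-translation-invariant. They showed that a log-Sobolev inequality implies
this invariance, and deduced that an empirical Bayes version of the dynamics
converges to a critical point of the replica-symmetric free energy. We give
short proofs of these three theorems, with no added hypothesis. The main
observation is that the limiting memory kernel is nonnegative, so the effective
scalar equation preserves order. Its solution can then be trapped between two
solutions with constant histories, whose limit is identified by a Poincar\'e
inequality. The response functions are controlled by It\^o's isometry.
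\end{abstract}

\tableofcontents

\section{Introduction}

Many estimation procedures run a Markov chain and, at the same time, use its
output to update the distribution that the chain is sampling. One example is
empirical Bayes inference in the linear model $\y=\X\bt^*+\beps$. A Langevin
diffusion samples the posterior of $\bt^*\in\R^d$, while the prior follows a
gradient flow driven by the current sample \cite{FGSW}.

For a random design with $n$ proportional to $d$, Fan, Ko, Loureiro, Lu and Shen
\cite{I} described this procedure over bounded times by dynamical mean-field
theory (DMFT). In \cite{II} they answered two questions about long times:
\begin{enumerate}
\item \emph{Fixed prior.} Which law does the effective one-dimensional process,
which has memory and colored noise, approach?
\item \emph{Adaptive prior.} Where does the learned parameter go?
\end{enumerate}
Most of the difficulty lies in the first question. In \cite{II} the effective
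process is approximated by a Markov process with many auxiliary variables. The
approximation error must be kept from growing while that process relaxes, and
this is done by extending the reflection and sticky couplings of
\cite{Eberle,EZ} to equations with memory. We show that these long-time
couplings can be replaced by a comparison principle.

\subsection{Summary of results}

We prove Theorems 2.5, 2.9 and 2.13 and Corollary 2.10 of \cite{II}.
\begin{enumerate}
\item \emph{Approximate time-translation-invariance (TTI) implies the
replica-symmetric fixed point} (Theorem \ref{thm:equilibrium}). We bound the
whole past of the effective process by a constant history. The resulting bounds
hold path by path, so the dependence between the past and the future noise
plays no role, and every approximation is a limit on a fixed time window. The
second DMFT equation, for the residuals, only has to be integrated.
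\item \emph{A log-Sobolev inequality (LSI) implies approximate TTI} (Theorem
\ref{thm:tti}). The response is the integrand of a martingale. One synchronous
coupling and It\^o's isometry therefore control correlation and response
together, in place of the Bismut--Elworthy--Li and Jacobian stability estimates
of \cite{II}.
\item \emph{The empirical Bayes dynamics converge} (Theorem
\ref{thm:adaptive}). This follows from one entropy identity. The proof does not
use the free energy limit, which we obtain separately (Corollary
\ref{cor:static}).
\end{enumerate}
As in \cite{II}, we start from the bounded-time results of \cite{I}, stated in
Theorem \ref{thm:dmft}. Otherwise we use only standard facts about diffusions.
No result of \cite{II} is used. We do not revisit its examples or its
sufficient conditions for the LSI.

\subsection{Further related literature}

DMFT for disordered Langevin dynamics goes back to \cite{SZ}, with rigorous
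versions in \cite{BG,CCM}. The fixed-point equations below were predicted by the
replica method \cite{GV,Kab}. Static cavity proofs are available for Gaussian or
strongly log-concave priors \cite{BCPS,SS}.

After \cite{II}, the closest work is \cite{FMWW}, which treats orthogonally
invariant spin glasses. It also couples the effective process to a Markov
approximation over a long horizon. Its kernels need not be mixtures of
exponentials, and we make no claim about that setting.

Several of our ingredients are borrowed. Representing memory by auxiliary
variables is classical \cite{Zwanzig}. It was applied to this problem in
\cite{II}, where the approach is credited to A.~Montanari; we need it only for a
process started at equilibrium. Trapping a trajectory between ordered solutions
is a standard device for monotone random systems \cite{CS,FGS}. The link between
response and correlation with the driving Brownian motion is well known, see
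for instance \cite{FMWW}. From \cite{II} we keep the spectral representation of
the equilibrium correlation, the envelope calculation, and the integration over
the noise level. The Lyapunov function in Section \ref{sec:adaptive} is that of
\cite{KLJ,FGSW,II}.

\subsubsection*{Notational conventions}

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|_4$ for the
$L^4$ norm, $\sP(\cdot)$ for a law, and $\pi(f)=\int f\,\d\pi$. Brackets
$\langle\cdot\rangle$ denote expectation given the data $(\X,\bt^*,\beps)$;
inside them, $\bt$ without a time index is a posterior sample. We set
$\KL(p\|q)=\int p\log(p/q)$ and $\FI(p\|q)=\int p\,|\nabla\log(p/q)|^2$.
Constants $C,c>0$ may change between lines and do not depend on $n$, $d$ or
time.

\section{Model and main results}

\subsection{The linear model and its Langevin dynamics}

Let $\y=\X\bt^*+\beps\in\R^n$, and put $\beta=\sigma^{-2}$. A prior density $g$
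gives the posterior and the free energy
\[q(\bt)=\frac{1}{\sP_g(\y\mid\X)}\Big(\frac{\beta}{2\pi}\Big)^{n/2}
e^{-\beta|\y-\X\bt|^2/2}\prod_{j=1}^d g(\theta_j),
\qquad \widehat F=-\frac1d\log\sP_g(\y\mid\X).\]
For a family $g(\cdot,\alpha)$, $\alpha\in\R^K$, we write $q_\alpha$ and
$\widehat F(\alpha)$. Given a regularizer $R$, define
\[\widehat\sP(\bt)=\frac1d\sum_{j=1}^d\delta_{(\theta_j^*,\theta_j)},\qquad
\cG(\alpha,\sP)=\E_{(\theta^*,\theta)\sim\sP}
[\nabla_\alpha\log g(\theta,\alpha)]-\nabla R(\alpha).\]
The adaptive dynamics are
\begin{equation}\label{eq:langevin}
\d\bt^t=\nabla\log q_{\widehat\alpha^t}(\bt^t)\,\d t+\sqrt2\,\d\b^t,\qquad
\tfrac{\d}{\d t}\widehat\alpha^t=\cG(\widehat\alpha^t,\widehat\sP(\bt^t)),
\end{equation}
where $\b$ is an independent Brownian motion. The fixed-prior dynamics are the
case $g(\cdot,\alpha)\equiv g$, $\cG\equiv0$. The assumptions are those of
\cite{II}.

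\begin{assumption}\label{as:model}
We have $n/d\to\delta\in(0,\infty)$. The entries of $\sqrt d\,\X$ are
independent and uniformly sub-Gaussian, with mean $0$ and variance $1$. The
arrays $\X,\bt^*,\beps,\bt^0$ are independent, and the last three have i.i.d.\
entries with laws $g_*$, $\N(0,\sigma^2)$, $g_0$. The density $g_*$ satisfies an
LSI. The density $g_0$ has finite entropy and a finite moment generating
function near $0$. Almost surely $\widehat\alpha^0\to\alpha^0$, a deterministic
vector.
\end{assumption}

\begin{assumption}\label{as:prior}
\begin{enumerate}[(a)]
\item (Fixed prior) $g$ is positive and $C^3$. The second and third derivatives
of $\log g$ are bounded, and the third is uniformly H\"older. For some
$c_0,r_0>0$, $(\log g)''\le-c_0$ outside $[-r_0,r_0]$.
\item (Adaptive prior) $g(\theta,\alpha)>0$ and $R(\alpha)\ge0$ are $C^3$, and
the gradients of $\log g$ and $R$ grow at most linearly. Uniformly for $\alpha$
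in any compact set, the second and third derivatives of $\log g$ in
$(\theta,\alpha)$ are bounded, the third are H\"older in $\theta$, and
$g(\cdot,\alpha)$ satisfies (a).
\end{enumerate}
\end{assumption}

\subsection{The mean-field equations}

Put $\lambda=\delta\beta$. Take independent $\theta^*\sim g_*$,
$\theta^0\sim g_0$, $\eps\sim\N(0,\sigma^2)$, a Brownian motion $b$, and
centered Gaussian processes $\{u^t\}$ and $(w^*,\{w^t\})$ with covariances
$C_\eta$ and $C_\theta$. The DMFT system is
\begin{align}
&\d\theta^t=\Big[\partial_\theta\log g(\theta^t,\alpha^t)
-\lambda(\theta^t-\theta^*)+\int_0^tR_\eta(t,s)(\theta^s-\theta^*)\d s+u^t\Big]
\d t+\sqrt2\,\d b^t,\label{eq:theta}\\
&\xi^t+\beta\int_0^tR_\theta(t,s)\xi^s\d s=w^*-w^t-\eps,\label{eq:xi}\\
&R_\eta(t,s)+\beta\int_s^tR_\theta(t,s')R_\eta(s',s)\d s'
=\delta\beta^2R_\theta(t,s),\label{eq:Reta}
\end{align}
together with $\dot\alpha^t=\cG(\alpha^t,\sP(\theta^*,\theta^t))$ and
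\[C_\theta(t,s)=\E\theta^t\theta^s\ \ (t,s\in[0,\infty)\cup\{*\}),\qquad
C_\eta(t,s)=\delta\beta^2\,\E\xi^t\xi^s,\qquad R_\theta(t,s)=\E\chi^{t,s}.\]
Here $\chi^{s,s}=1$ and $\partial_t\chi^{t,s}=(\partial_\theta^2\log
g(\theta^t,\alpha^t)-\lambda)\chi^{t,s}+\int_s^tR_\eta(t,s')\chi^{s',s}\d s'$.
In the notation of \cite{I,II}, $\xi^t=\eta^t+w^*-\eps$, and \eqref{eq:Reta} is
the equation for $\partial\eta^t/\partial w^s$ multiplied by $\delta\beta$.

For a fixed prior, let $P_\tau$ be the Markov semigroup of \eqref{eq:langevin}.
Define the affine maps $A_\theta(\bt)=\bt$ and
$A_\eta(\bt)=\sqrt\delta\,\beta(\X\bt-\y)$.

\begin{theorem}[{\cite[Theorems 2.4, 2.5, 2.8 and Proposition A.1]{I}}]
\label{thm:dmft}
Under Assumptions \ref{as:model} and \ref{as:prior}, the DMFT system has a
solution with continuous kernels for which the following hold.
\begin{enumerate}[(a)]
\item For each $T$, almost surely, $\widehat\alpha^t\to\alpha^t$ uniformly on
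$[0,T]$. The empirical laws of $(\theta_j^*,\{\theta_j^t\}_{t\le T})$ and of
$(\eps_i,\{(\X\bt^t-\y)_i\}_{t\le T})$ converge in $W_2$, for the uniform norm,
to the laws of $(\theta^*,\{\theta^t\}_{t\le T})$ and
$(\eps,\{\xi^t\}_{t\le T})$.
\item For a fixed prior and $\bullet\in\{\theta,\eta\}$, let $B$ be the
$N\times d$ Jacobian of $A=A_\bullet$. For each $t\ge s$, almost surely,
\[N^{-1}\big\langle\Tr[D(P_{t-s}A)(\bt^s)B^\top]\,\big|\,\bt^0\big\rangle
\to R_\bullet(t,s).\]
\end{enumerate}
\end{theorem}

The bounds assumed in \cite{I} are global in $\alpha$. This costs nothing:
linear growth and Gr\"onwall's inequality keep $\{\widehat\alpha^t\}_{t\le T}$
in a fixed ball, almost surely for large $n,d$, and $\alpha$ can be cut off
smoothly outside that ball.

\subsection{Replica-symmetric equilibrium for a fixed prior}

\begin{definition}\label{def:tti}
A fixed-prior DMFT solution is \emph{approximately-TTI} if there are $\iota>0$,
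$c_*\in\R$, a function $e(t)\to0$, and, for $\bullet\in\{\theta,\eta\}$, a
number $c_\bullet(\infty)\ge0$ and a finite positive measure $\mu_\bullet$ on
$[\iota,\infty)$, with the following property. With
\[c_\bullet(\tau)=c_\bullet(\infty)+\int e^{-a\tau}\mu_\bullet(\d a),\qquad
r_\bullet=-c_\bullet',\]
we have for all $t\ge s\ge0$
\[|C_\bullet(t,s)-c_\bullet(t-s)|\le e(s),\quad |C_\theta(s,*)-c_*|\le e(s),
\quad\int_0^t|R_\bullet(t,s')-r_\bullet(t-s')|\,\d s'\le e(t).\]
\end{definition}

For $\omega,\omega_*>0$, let $y=\theta^*+\omega_*^{-1/2}\zeta$ with
$\theta^*\sim g_*$ and $\zeta\sim\N(0,1)$ independent. Given these, draw
$\theta$ from the density
$\sqrt{\omega/2\pi}\,e^{-\omega(y-\theta)^2/2}g(\theta)/\sP_{g,\omega}(y)$,
whose mean and variance we denote by $\langle\theta\rangle_{g,\omega}$ and
$\Var_{g,\omega}\theta$. Let $\sP_{g_*,\omega_*;g,\omega}$ be the law of
$(\theta^*,\theta)$.

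\begin{theorem}\label{thm:equilibrium}
Let Assumptions \ref{as:model} and \ref{as:prior}(a) hold, and let the DMFT
solution be approximately-TTI. Set
\begin{align*}
\mse&=c_\theta(0)-c_\theta(\infty),&
\mse_*&=\E\theta^{*2}-2c_*+c_\theta(\infty),\\
\ymse&=\tfrac{\sigma^4}{\delta}(c_\eta(0)-c_\eta(\infty)),&
\ymse_*&=\tfrac{\sigma^4}{\delta}(2c_\eta(0)-c_\eta(\infty))-\sigma^2.
\end{align*}
Then $\omega=\delta/(\sigma^2+\mse)$ and $\omega_*=\delta/(\sigma^2+\mse_*)$
are positive and finite, and
\begin{gather}
\mse=\E\Var_{g,\omega}\theta,\qquad
\mse_*=\E(\theta^*-\langle\theta\rangle_{g,\omega})^2,\label{eq:fixed}\\
\ymse=\sigma^2\Big(1-\frac{\omega\sigma^2}{\delta}\Big),\qquad
\ymse_*=\sigma^2+\frac{\omega\sigma^4}{\delta}
\Big(\frac{\omega}{\omega_*}-2\Big).\label{eq:ymse}
\end{gather}
Moreover $\sP(\theta^*,\theta^t)\to\sP_{g_*,\omega_*;g,\omega}$ in $W_2$ as
$t\to\infty$.
\end{theorem}

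\begin{assumption}\label{as:lsi}
There are $C_\LSI>0$ and an event depending on $\X$, holding almost surely for
all large $n,d$, on which
\begin{enumerate}[(a)]
\item for every $\y$ and every $f\in C^1$,
$\operatorname{Ent}_q f^2\le C_\LSI\,q(|\nabla f|^2)$;
\item the same holds when $\sigma^2$ is replaced by any larger variance.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:tti}
Under Assumptions \ref{as:model}, \ref{as:prior}(a) and \ref{as:lsi}(a), the
DMFT solution is approximately-TTI with $e(t)=Ce^{-ct}$.
\end{theorem}

In this setting $\omega,\omega_*$ are defined, and the replica-symmetric free
energy is
\begin{equation}\label{eq:F}
F=-\E\log\sP_{g,\omega}(y)-\frac12\Big(\delta+\log\frac{2\pi}{\omega}
-\delta\log\frac{2\pi\delta}{\omega}+(1-\delta)\frac{\omega}{\omega_*}
+\omega\sigma^2\Big(\frac{\omega}{\omega_*}-2\Big)\Big).
\end{equation}

\begin{corollary}\label{cor:static}
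Under the hypotheses of Theorem \ref{thm:tti}, almost surely:
\begin{enumerate}[(a)]
\item $\langle W_2(\widehat\sP(\bt),\sP_{g_*,\omega_*;g,\omega})^2\rangle\to0$,
and
\begin{align*}
d^{-1}\langle|\bt-\langle\bt\rangle|^2\rangle&\to\mse,&
d^{-1}|\bt^*-\langle\bt\rangle|^2&\to\mse_*,\\
n^{-1}\langle|\X\bt-\X\langle\bt\rangle|^2\rangle&\to\ymse,&
n^{-1}|\X\bt^*-\X\langle\bt\rangle|^2&\to\ymse_*.
\end{align*}
\item If Assumption \ref{as:lsi}(b) also holds, then $\widehat F\to F$.
\end{enumerate}
\end{corollary}

\subsection{Convergence of the adaptive dynamics}

\begin{assumption}\label{as:compact}
The DMFT path $\{\alpha^t\}_{t\ge0}$ stays in a compact set $S$. For a bounded
open $O\supset S$, Assumption \ref{as:lsi}(a) holds for all $g(\cdot,\alpha)$,
$\alpha\in O$, with a common constant and event.
\end{assumption}

In \cite{II}, part (b) of Assumption \ref{as:lsi} is required here as well. For
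$\alpha\in O$, let $F(\alpha)$ and $\sP_\alpha$ denote \eqref{eq:F} and
$\sP_{g_*,\omega_*;g,\omega}$ for the fixed prior $g=g(\cdot,\alpha)$.

\begin{theorem}\label{thm:adaptive}
Let Assumptions \ref{as:model}, \ref{as:prior}(b) and \ref{as:compact} hold.
Then $F\in C^1(O)$, and the distance from $\alpha^t$ to
$\Crit=\{\alpha\in S:\nabla F(\alpha)+\nabla R(\alpha)=0\}$ tends to $0$. If
the points of $\Crit$ are isolated, $\alpha^t$ has a limit
$\alpha^\infty\in\Crit$. Whenever this limit exists, for each $\epsilon>0$
there is $T$, independent of $n,d$, such that for every fixed $t>T$, almost
surely
\[\limsup_{n,d\to\infty}|\widehat\alpha^t-\alpha^\infty|<\epsilon,\qquad
\limsup_{n,d\to\infty}W_2(\widehat\sP(\bt^t),\sP_{\alpha^\infty})<\epsilon.\]
\end{theorem}

\section{Analysis of approximately-TTI systems}

This section proves Theorem \ref{thm:equilibrium}. By continuity and Definition
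\ref{def:tti}, the kernels $C_\bullet$ and the integrals
$\int_0^t|R_\bullet(t,s)|\d s$ are bounded. Both $\int_0^tR_\bullet(t,s)\d s$
and $\int_0^t|R_\bullet(t,s)|\d s$ tend to
$\int_0^\infty r_\bullet=c_\bullet(0)-c_\bullet(\infty)$.

\subsection{The $\theta$-equation}

Write $\psi=(\log g)'$, $\mu=\mu_\eta$, and
\[k(\tau)=\int e^{-a\tau}\mu(\d a),\qquad r=-k'\ge0,\qquad m=k(0).\]
In this subsection we assume $m<\lambda$, which is verified in Lemma
\ref{lem:eta}, and we put $\omega=\lambda-m$. For $h\in\R$ let
$\pi_h(\theta)\propto g(\theta)e^{-\omega\theta^2/2+h\theta}$.

\begin{lemma}\label{lem:theta}
Let $z\sim\N(0,c_\eta(\infty))$ be independent of $\theta^*$, let
$h=\omega\theta^*+z$, and given these let $\theta\sim\pi_h$. Then
$\sP(\theta^*,\theta^t)\to\sP(\theta^*,\theta)$ in $W_2$, and
\[c_\theta(0)=\E\theta^2,\qquad c_*=\E\theta^*\theta,\qquad
c_\theta(\infty)=\E[\pi_h(\theta)^2].\]
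\end{lemma}

\subsubsection{Comparison with a constant history}

For a continuous path $W$ with $W^0=0$ and a bounded function $H$, consider
\begin{equation}\label{eq:gle}
\d\phi^t=\Big[\psi(\phi^t)-\lambda\phi^t+\int_0^tr(t-s)\phi^s\d s+H(t)\Big]\d t
+\d W^t.
\end{equation}
The term $H$ is the force exerted by the past. If the past is constantly equal
to $x$, then $\phi^0=x$ and $H(t)=xk(t)$. Call this solution $\Phi^t(x,W)$. In
integrated form it solves
\[\phi^t=x+\int_0^t\big[\psi(\phi^s)-\omega\phi^s-k(t-s)(\phi^s-x)\big]\d s+W^t.\]
Since $\psi$ is Lipschitz and $k$ is bounded, Picard iteration and Gr\"onwall's
inequality show that $\Phi$ exists, is unique, and is continuous in $(k,W)$ for
locally uniform convergence.

\begin{lemma}\label{lem:compare}
Let $\phi,\tilde\phi$ solve \eqref{eq:gle} with the same $W$, with
$\phi^0\le\tilde\phi^0$ and $H\le\tilde H$. Then $\phi^t\le\tilde\phi^t$ for
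all $t$. In particular, $\Phi^t(x,W)$ is nondecreasing in $x$.
\end{lemma}
\begin{proof}
The function $D=(\phi-\tilde\phi)_+$ is absolutely continuous and $D^0=0$.
Since $r\ge0$, almost everywhere $\dot D^t\le CD^t+\int_0^tr(t-s)D^s\d s$. Thus
$D^t\le(C+m)\int_0^tD^s\d s$, and $D=0$.
\end{proof}

Let $Z$ be the continuous centered Gaussian process with
\[\E Z^tZ^s=2\min(t,s)+\int_0^t\!\!\int_0^sk(|t'-s'|)\,\d s'\d t',\]
and let $W_h^t=ht+Z^t$. We will twice use a consequence of Kolmogorov's
tightness criterion: centered Gaussian processes converge in law on $C([0,L])$
if their covariances converge and their increments have variance at most
$C|t-s|$. Call a function \emph{admissible} if it is continuous, nondecreasing,
and $[0,1]$-valued.

\begin{lemma}\label{lem:constant}
For all $x,h\in\R$ and admissible $f_1,f_2$,
\[Q_L(x):=\E\big[f_1(\Phi^L(x,W_h))\,f_2(\Phi^{2L}(x,W_h))\big]
\to\pi_h(f_1)\pi_h(f_2)\qquad\text{as }L\to\infty.\]
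\end{lemma}
\begin{proof}
Write $\pi=\pi_h$. It is enough to find $c=c(\pi,m,\iota)>0$ such that, for
every interval $I$,
\begin{equation}\label{eq:mix}
\Big|\int_I\big(Q_L-\pi(f_1)\pi(f_2)\big)\d\pi\Big|\le2e^{-cL}.
\end{equation}
Indeed, $Q_L$ is nondecreasing by Lemma \ref{lem:compare}. Taking
$I=[x,\infty)$ then bounds $Q_L(x)$ from above and $I=(-\infty,x]$ bounds it
from below. Both intervals have positive $\pi$-measure.

Suppose first that $\mu=\sum_{i=1}^Mm_i\delta_{a_i}$ with $m_i>0$. With
independent Brownian motions $b,b_i$, consider
\[\d\phi=\Big[(\log\pi)'(\phi)+\sum_im_i(v_i-\phi)\Big]\d t+\sqrt2\,\d b,\qquad
\d v_i=a_i(\phi-v_i)\d t+\sqrt{2a_i/m_i}\,\d b_i.\]
This diffusion is reversible for the law $\Pi$ under which $\phi\sim\pi$ and
$v_i=\phi+\zeta_i/\sqrt{m_i}$, with $\zeta_i$ independent standard Gaussians.
Its Dirichlet form is
$\mathcal E(f)=\Pi\big((\partial_\phi f)^2+\sum_i\frac{a_i}{m_i}
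(\partial_{v_i}f)^2\big)$. Start it from $\Pi$. Solving for $v_i$ gives
\[\sum_im_iv_i^t=k(t)\phi^0+\int_0^tr(t-s)\phi^s\d s+\sum_im_iU_i^t.\]
Here the $U_i$ are stationary Ornstein--Uhlenbeck processes with covariances
$m_i^{-1}e^{-a_i|t-s|}$, independent of each other and of $(\phi^0,b)$. The last
sum has covariance $k(|t-s|)$. Hence $\phi^t=\Phi^t(\phi^0,W_h)$, for a copy of
$W_h$ independent of $\phi^0\sim\pi$.

By Assumption \ref{as:prior}(a), $-\log\pi$ is a bounded perturbation of a
strongly convex function. So $\pi$ satisfies a Poincar\'e inequality with some
constant $C_\pi$, by the Bakry--\'Emery and Holley--Stroock criteria
\cite{BGL}. Tensorizing in the independent variables $(\phi,\zeta)$, and then
using Cauchy--Schwarz and $a_i\ge\iota$, we get
\[\Var_\Pi f\le\Pi\Big(C_\pi\Big(\partial_\phi f+\sum_i\partial_{v_i}f\Big)^2
+\sum_i\frac{(\partial_{v_i}f)^2}{m_i}\Big)
\le\Big[C_\pi\Big(1+\frac m\iota\Big)+\frac1\iota\Big]\mathcal E(f)
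=:\frac{\mathcal E(f)}{c}.\]
The semigroup $\mathcal S_L$ of the diffusion thus contracts centered functions
in $L^2(\Pi)$ by $e^{-cL}$. Applying this twice to
$\int_IQ_L\d\pi=\Pi\big(\mathbf 1_I\,\mathcal S_L(f_1\mathcal S_Lf_2)\big)$
proves \eqref{eq:mix}.

A general $\mu$ is a weak limit of finitely supported measures on
$[\iota,\infty)$ with the same mass $m$. Along this sequence $k$ converges
locally uniformly and $Z$ converges in law, so $Q_L(x)$ converges for fixed $L$
and $x$. The constant $c$ does not change, and \eqref{eq:mix} passes to the
limit.
\end{proof}

\subsubsection{Convergence of the effective process}

\begin{lemma}\label{lem:moment}
$\sup_{t\ge0}\big\|\sup_{s\in[t,t+1]}|\theta^s|\big\|_4<\infty$.
\end{lemma}
\begin{proof}
Let $\d U=[-\lambda(U-\theta^*)+u]\d t+\sqrt2\,\d b$ with $U^0=\theta^0$. The
Gaussian variables $u^t$ have bounded variance, so $\|U^t\|_4\le C$. Put
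$D=\theta-U$. Since $\psi'$ is bounded, and negative outside a compact set,
$\operatorname{sign}(D)(\psi(U+D)-\psi(U))\le C$. Hence, almost everywhere,
\[\frac{\d}{\d t}|D^t|\le-\lambda|D^t|+C+|\psi(U^t)|
+\int_0^t|R_\eta(t,s)|\big(|D^s|+|U^s-\theta^*|\big)\d s.\]
By Gr\"onwall's inequality, $\Lambda(t)=\sup_{s\le t}\|D^s\|_4$ is finite.
Choose $m'<\lambda$ and $t_1$ with $\int_0^t|R_\eta(t,s)|\d s\le m'$ for
$t\ge t_1$. Integrating from $t_1$ and applying Minkowski's inequality gives
$\Lambda(t)\le\Lambda(t_1)+(C+m'\Lambda(t))/\lambda$, so $\Lambda$ is bounded.
Thus $\theta^t$ and the drift of \eqref{eq:theta} are bounded in $L^4$.
Integrating \eqref{eq:theta} over $[t,t+1]$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:theta}]
Split the memory integral in \eqref{eq:theta} at a time $T$. The shifted process
$t\mapsto\theta^{T+t}$ solves \eqref{eq:gle} with
\[H_T(t)=\int_0^Tr(t+s)\theta^{T-s}\d s,\qquad
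W_T^t=\int_0^t\big(\omega\theta^*+u^{T+s}+\Delta^{T+s}\big)\d s
+\sqrt2(b^{T+t}-b^T),\]
where $\Delta^t=k(t)\theta^*+\int_0^t(R_\eta(t,s)-r(t-s))(\theta^s-\theta^*)\d
s$. By Definition \ref{def:tti}, $\E|\Delta^t|\to0$ and
$C_\eta(T+t,T+s)\to c_\eta(\infty)+k(|t-s|)$. Therefore, on every bounded
window,
\begin{equation}\label{eq:window}
(\theta^*,W_T)\to(\theta^*,W_h)\quad\text{in law as }T\to\infty,
\end{equation}
with $h=\omega\theta^*+z$ and $Z$ independent of $(\theta^*,z)$.

Let $Y_T=2\sup_{0\le s\le T}e^{-\iota s/2}|\theta^{T-s}|$. Summing Lemma
\ref{lem:moment} over unit intervals gives $\E Y_T\le C$. We have
$|\theta^T|\le Y_T$ and
\[|H_T(t)|\le\frac{Y_T}{2}\int\frac{a\,e^{-at}}{a-\iota/2}\,\mu(\d a)
\le Y_T\,k(t).\]
So on the event $\{Y_T\le x\}$, which has probability at least $1-C/x$, Lemma
\ref{lem:compare} gives
\begin{equation}\label{eq:sandwich}
\Phi^t(-x,W_T)\le\theta^{T+t}\le\Phi^t(x,W_T)\qquad\text{for all }t\ge0.
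\end{equation}

Take admissible $f_0,f_1,f_2$, and bound
$\E[f_0(\theta^*)f_1(\theta^{T+L})f_2(\theta^{T+2L})]$ from both sides by
\eqref{eq:sandwich}, with error at most $C/x$. Let $T\to\infty$, using
\eqref{eq:window} and the continuity of $\Phi$. Next let $L\to\infty$, using
Lemma \ref{lem:constant} given $(\theta^*,z)$ and bounded convergence. Finally
let $x\to\infty$. The result is
\begin{equation}\label{eq:twotime}
\lim_{L\to\infty}\limsup_{T\to\infty}
\Big|\E[f_0(\theta^*)f_1(\theta^{T+L})f_2(\theta^{T+2L})]
-\E[f_0(\theta^*)\pi_h(f_1)\pi_h(f_2)]\Big|=0.
\end{equation}

For $f_2=1$ the inner limit does not depend on $L$. Products $f_0f_1$
approximate indicators of quadrants, so $(\theta^*,\theta^t)$ converges in law
to $(\theta^*,\theta)$. The fourth-moment bound upgrades this to $W_2$, which
gives $c_\theta(0)$ and $c_*$. By linearity, \eqref{eq:twotime} also holds when
$f_0=1$ and $f_1=f_2$ is the truncation of the identity to $[-M,M]$. By the
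fourth-moment bound, removing the truncation changes each expectation by at most
$C/M$. Since $\E\theta^{T+L}\theta^{T+2L}\to c_\theta(L)$ as $T\to\infty$, we
obtain $c_\theta(\infty)=\E[\pi_h(\theta)^2]$.
\end{proof}

\subsection{The $\eta$-equation}

\begin{lemma}\label{lem:eta}
With $m=c_\eta(0)-c_\eta(\infty)$ as above,
\[\lambda-m=\frac{\delta}{\sigma^2+\mse}>0,\qquad
c_\eta(\infty)=\frac{\delta(\sigma^2+\mse_*)}{(\sigma^2+\mse)^2}.\]
\end{lemma}
\begin{proof}
Define the signed measure $\nu_t(\d s)=\delta_t(\d s)+\beta R_\theta(t,s)\d s$
on $[0,t]$. By Definition \ref{def:tti}, these measures have bounded total
variation, and
\begin{equation}\label{eq:nu}
\nu_t([0,t])\to1+\beta\,\mse,\qquad|\nu_t|([0,3t/4])\to0.
\end{equation}
Integrating \eqref{eq:Reta} over $s\in[0,t]$ gives
\[\int\Big(\int_0^{s'}R_\eta(s',s)\d s\Big)\nu_t(\d s')
=\delta\beta^2\int_0^tR_\theta(t,s)\d s.\]
Letting $t\to\infty$ yields $m(1+\beta\,\mse)=\delta\beta^2\mse$. This is the
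first identity, and $\mse\ge0$ because it is the mass of $\mu_\theta$.

Next multiply \eqref{eq:xi} at times $t$ and $2t$ and take expectations:
\[\iint C_\eta(s,s')\,\nu_t(\d s)\nu_{2t}(\d s')
=\delta\beta^2\big[\sigma^2+\E\theta^{*2}-C_\theta(t,*)-C_\theta(2t,*)
+C_\theta(2t,t)\big].\]
The kernel $C_\eta$ is bounded, and tends to $c_\eta(\infty)$ uniformly on
$[3t/4,t]\times[3t/2,2t]$. By \eqref{eq:nu}, the limit of this equation is
$(1+\beta\,\mse)^2c_\eta(\infty)=\delta\beta^2(\sigma^2+\mse_*)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:equilibrium}]
By Lemma \ref{lem:eta}, $\lambda-m$ is positive and equals the $\omega$ of the
theorem. Lemma \ref{lem:theta} then gives $\mse=\E\Var_{\pi_h}\theta$ and
$\mse_*=\E(\theta^*-\pi_h(\theta))^2\ge0$. So $\omega_*\in(0,\infty)$, and
Lemma \ref{lem:eta} reads
\begin{equation}\label{eq:ceta}
c_\eta(\infty)=\rho,\qquad c_\eta(0)=\rho+\lambda-\omega,\qquad
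\text{where }\rho:=\omega^2/\omega_*.
\end{equation}
Thus $y=h/\omega$ equals $\theta^*$ plus independent $\N(0,\omega_*^{-1})$
noise, and $\pi_h$ is the scalar posterior given $y$. This proves
\eqref{eq:fixed} and the $W_2$ convergence. Substituting \eqref{eq:ceta} into
the definitions of $\ymse$ and $\ymse_*$ gives \eqref{eq:ymse}.
\end{proof}

\section{Analysis of the fixed-prior dynamics under an LSI}

\subsection{Preliminaries}\label{sec:prelim}

We recall three standard facts.

First, if $q$ satisfies the LSI, its Langevin generator has spectral gap at
least $\iota=2/C_\LSI$, and for all $p$ \cite{BGL,OV},
\begin{equation}\label{eq:OV}
W_2(p,q)^2\le C_\LSI\,\KL(p\|q),\qquad\KL(p\|q)\le(C_\LSI/4)\,\FI(p\|q).
\end{equation}

Second, let $q_t$ be the law of a diffusion with noise $\sqrt2\,\d\b^t$ and
Lipschitz drift $\nabla\log p_t$, where $p_t=q$, or $p_t=q_{\alpha^t}$ for a
$C^1$ path $\alpha^t$. If $q_0$ has finite entropy and second moment, the
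entropy dissipation identity \cite{BGL,Follmer} states that $\KL(q_t\|p_t)$ is
absolutely continuous, with
\begin{equation}\label{eq:dissipation}
\frac{\d}{\d t}\KL(q_t\|p_t)=-\FI(q_t\|p_t)-q_t(\partial_t\log p_t).
\end{equation}

Third, for affine $A$, the function $P_\tau A$ solves the backward Kolmogorov
equation and has two bounded spatial derivatives, locally uniformly in $\tau$
\cite[Proposition A.2]{I}.

Almost surely for large $n,d$, we have $\|\X\|_{\rm op}\le C$ and
$|\bt^*|^2+\beta|\beps|^2\le Cd$, and the LSI holds. We work on this event. The
drift is $C$-Lipschitz, so Gr\"onwall's inequality gives
$\|D(P_\tau A_\bullet)\|_{\rm op}\le Ce^{C\tau}$ and
\[\sup_{t\le T}|\bt^t|^2\le C_T\Big(d+|\bt^0|^2+\sup_{t\le T}|\b^t|^2\Big).\]
Divided by $d$, the right side is bounded in $L^2$. By Fubini's theorem and
uniform integrability, we may therefore average over $(\bt^0,\b)$ in Theorem
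\ref{thm:dmft}: the squared $W_2$ distances in (a) have averages tending to
zero, and (b) holds without the conditioning on $\bt^0$.

Let $q_t$ be the law of $\bt^t$ given the data, so that $q_0=g_0^{\otimes d}$.
Direct computation gives
\begin{equation}\label{eq:initial}
\KL(q_0\|q)+d\widehat F-\frac n2\log\frac{2\pi}{\beta}
=d\,\KL(g_0\|g)+\frac\beta2\langle|\y-\X\bt^0|^2\rangle\le Cd,\qquad
d\widehat F\ge\frac n2\log\frac{2\pi}{\beta}.
\end{equation}
So $\KL(q_0\|q)\le Cd$, and \eqref{eq:OV} and \eqref{eq:dissipation} imply
\begin{equation}\label{eq:W2}
W_2(q_t,q)^2\le Cde^{-ct},\qquad
\langle|\bt|^2\rangle+\langle|\bt^t|^2\rangle\le Cd.
\end{equation}

\subsection{Verification of approximate TTI}

\begin{proof}[Proof of Theorem \ref{thm:tti}]
Let $A=A_\bullet$, with Jacobian $B\in\R^{N\times d}$, and let $\bar A=q(A)$.
Note that $|B|^2\le Cd$. The spectral theorem for the generator in $L^2(q)$
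gives a positive measure $\mu_N$ on $[\iota,\infty)$ with
\begin{align*}
c_N(\tau)&:=N^{-1}q(A\cdot P_\tau A)
=N^{-1}|\bar A|^2+\int e^{-a\tau}\mu_N(\d a),\\
r_N(\tau)&:=N^{-1}q\big(\Tr[D(P_\tau A)B^\top]\big)
=\int ae^{-a\tau}\mu_N(\d a).
\end{align*}
The second line holds because $Nr_N(\tau)$ is the Dirichlet form of $A$ and
$P_\tau A$. In particular $\int a\,\mu_N(\d a)=|B|^2/N\le C$, so the $\mu_N$ are
bounded and tight. Write $\|V\|^2=N^{-1}\langle|V|^2\rangle$.

\emph{Coupling.} Fix $t$ and let $t_0=(1-\kappa)t$. Couple
$\tilde\bt^{t_0}\sim q$ optimally with $\bt^{t_0}$, independently of the later
increments of $\b$, and run $\tilde\bt$ on $[t_0,t]$ with the same Brownian
motion. By \eqref{eq:W2} and Gr\"onwall's inequality,
$\|\bt^s-\tilde\bt^s\|\le Ce^{C\kappa t-c(1-\kappa)t}$. Fixing a small constant
$\kappa>0$, we get
\begin{equation}\label{eq:couple}
\|\bt^s-\tilde\bt^s\|\le Ce^{-ct}\qquad(t_0\le s\le t).
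\end{equation}
By It\^o's formula, $M^s=P_{t-s}A(\bt^s)$ is a martingale with
\[\d M^s=\sqrt2\,J^s\d\b^s,\qquad J^s=D(P_{t-s}A)(\bt^s).\]
Define $\tilde M^s,\tilde J^s$ in the same way from $\tilde\bt^s$. Jensen's
inequality, \eqref{eq:couple} and the spectral gap give
\begin{equation}\label{eq:forget}
\|M^{t_0}-\bar A\|\le\|M^t-\tilde M^t\|+\|\tilde M^{t_0}-\bar A\|\le Ce^{-ct}.
\end{equation}

\emph{Correlation.} Let $C_N(t,s)=N^{-1}\langle A(\bt^t)\cdot A(\bt^s)\rangle$.
For $s\ge t_0$, \eqref{eq:couple} gives $C_N(t,s)=c_N(t-s)+O(e^{-ct})$. For
$s\le t_0$, \eqref{eq:forget} and \eqref{eq:W2} give
\[C_N(t,s)=N^{-1}\langle M^{t_0}\cdot A(\bt^s)\rangle
=N^{-1}|\bar A|^2+O(e^{-cs}),\]
while $c_N(t-s)=N^{-1}|\bar A|^2+O(e^{-\iota\kappa t})$. In both cases
$|C_N(t,s)-c_N(t-s)|\le Ce^{-cs}$. Also, by \eqref{eq:W2},
$d^{-1}|\bt^*\cdot(\langle\bt^s\rangle-\langle\bt\rangle)|\le Ce^{-cs}$.

\emph{Response.} Let $R_N(t,s)=N^{-1}\langle\Tr J^sB^\top\rangle$. For
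$s\ge t_0$ we have $r_N(t-s)=N^{-1}\langle\Tr\tilde J^sB^\top\rangle$ by
stationarity. It\^o's isometry gives
\[2\int_0^{t_0}\|J^s\|^2\d s\le\|M^{t_0}-\bar A\|^2,\qquad
2\int_{t_0}^t\|J^s-\tilde J^s\|^2\d s\le\|M^t-\tilde M^t\|^2.\]
Both right sides are at most $Ce^{-ct}$, and
$\int_0^{t_0}r_N(t-s)\d s\le Ce^{-\iota\kappa t}$. By Cauchy--Schwarz,
\[\int_0^t|R_N(t,s)-r_N(t-s)|\,\d s\le C(1+\sqrt t)e^{-ct}.\]

\emph{Limit.} By Section \ref{sec:prelim} and Fubini's theorem, for almost every
realization of the data, $C_N\to C_\bullet$ and
$d^{-1}\bt^*\cdot\langle\bt^s\rangle\to C_\theta(s,*)$ everywhere, and
$R_N\to R_\bullet$ for almost every $(t,s)$. Fix such a realization. Pass to a
subsequence along which $\mu_N$, $N^{-1}|\bar A|^2$ and
$d^{-1}\bt^*\cdot\langle\bt\rangle$ converge, and call the limits $\mu_\bullet$,
$c_\bullet(\infty)$ and $c_*$. Then $c_N\to c_\bullet$ on $[0,\infty)$ and
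$r_N\to r_\bullet$ on $(0,\infty)$. The correlation bounds pass to the limit.
The response bound passes to the limit for almost every $t$ by Fatou's lemma,
and then holds for every $t$ by continuity.
\end{proof}

\subsection{Limiting errors and free energy}

\begin{proof}[Proof of Corollary \ref{cor:static}(a)]
The numbers $c_\bullet(0)$, $c_\bullet(\infty)$, $c_*$ are determined by the
DMFT solution, so they do not depend on the subsequence chosen above. Thus,
along the full sequence,
\begin{equation}\label{eq:overlaps}
N^{-1}q(|A_\bullet|^2)\to c_\bullet(0),\qquad
N^{-1}|q(A_\bullet)|^2\to c_\bullet(\infty),\qquad
d^{-1}\bt^*\cdot\langle\bt\rangle\to c_*.
\end{equation}
This gives the limits $\mse$, $\mse_*$ and $\ymse$. By \eqref{eq:W2},
\[\limsup_{n,d\to\infty}\big|n^{-1}\beps\cdot\langle\X\bt-\y\rangle
-\E\eps\xi^t\big|\le Ce^{-ct},\]
so the two terms have a common limit $\ell$, as $n,d\to\infty$ and as
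$t\to\infty$ respectively. Multiplying \eqref{eq:xi} by $\eps$ and using
\eqref{eq:nu} gives $\ell(1+\beta\,\mse)=-\sigma^2$. That is,
\begin{equation}\label{eq:noise}
n^{-1}\beps\cdot\langle\X\bt-\y\rangle\to-\sigma^4\omega/\delta.
\end{equation}
Expanding the square in
$\X\langle\bt\rangle-\X\bt^*=\langle\X\bt-\y\rangle+\beps$ gives the limit
$\sigma^4(\rho-2\omega)/\delta+\sigma^2=\ymse_*$.

Finally, $W_2(\widehat\sP(\bt),\widehat\sP(\bt'))^2\le|\bt-\bt'|^2/d$. Coupling
$\bt$ optimally with $\bt^t$, we get
\[\limsup_{n,d\to\infty}
\langle W_2(\widehat\sP(\bt),\sP(\theta^*,\theta^t))^2\rangle\le Ce^{-ct}.\]
Let $t\to\infty$ and apply Theorem \ref{thm:equilibrium}.
\end{proof}

For a law $p$ on $\R^d$, put $\bar p=\int\widehat\sP(\bt)\,p(\d\bt)$. Then
$W_2(\bar p,\bar p')^2\le W_2(p,p')^2/d$. By convexity of $W_2^2$, part (a)
implies $\bar q\to\sP_{g_*,\omega_*;g,\omega}$ in $W_2$.

To vary the noise level, we write $\beps=\beta^{-1/2}\z$ with $\z$ a fixed
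standard Gaussian vector, and let $\beta$ range over $(0,\beta_0]$, where
$\beta_0$ is its original value. Under Assumption \ref{as:lsi}(b), the bounds
\eqref{eq:initial} and \eqref{eq:W2} are uniform in this range.

\begin{lemma}\label{lem:envelope}
Let Assumption \ref{as:model} hold.
\begin{enumerate}[(a)]
\item Under Assumptions \ref{as:prior}(a) and \ref{as:lsi}, $F$ is $C^1$ in
$\beta\in(0,\beta_0]$, with derivative $(\rho-2\omega)/(2\beta^2)$.
\item Under Assumptions \ref{as:prior}(b) and \ref{as:compact},
$\alpha\mapsto\sP_\alpha$ is $W_2$-Lipschitz on $O$, $F\in C^1(O)$, and
$\nabla F(\alpha)+\nabla R(\alpha)=-\cG(\alpha,\sP_\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q,q'$ be the posteriors for two values of the parameter. Since
\[\nabla\log q=(\partial_\theta\log g(\theta_j,\alpha))_{j\le d}
-\beta\X^\top\X(\bt-\bt^*)+\sqrt\beta\,\X^\top\z,\]
\eqref{eq:OV} and \eqref{eq:W2} bound $W_2(q,q')^2\le C\,\FI(q\|q')$ by
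$Cd|\beta-\beta'|^2$ in case (a), locally in $\beta$, and by
$Cd|\alpha-\alpha'|^2$ in case (b). By Corollary \ref{cor:static}(a), the limit
law, $\mse$ and $\mse_*$ are Lipschitz in the parameter in the same sense. Hence
so is $(\omega,\rho)$.

Expanding $(y-\theta)^2$ in \eqref{eq:F} shows that $F=f(\omega,\rho)$ for the
function
\begin{equation}\label{eq:f}
f=-\E\log\int g(\theta)\,
e^{-\frac\omega2(\theta-\theta^*)^2+\sqrt\rho\,\zeta(\theta-\theta^*)}\d\theta
-\frac12\Big(\delta-\delta\log\frac{2\pi\delta}{\omega}
-\frac{\delta\rho}{\omega}+\frac{\rho-2\omega}{\beta}\Big),
\end{equation}
which is $C^1$ in $(\omega,\rho,\beta,\alpha)$. At the fixed point,
\eqref{eq:fixed} and Gaussian integration by parts in $\zeta$ give
\[2\partial_\rho f=-\mse+\frac\delta\omega-\sigma^2=0,\qquad
2\partial_\omega f=\mse+\mse_*-\frac\delta\omega-\frac{\delta}{\omega_*}
+2\sigma^2=0.\]
Since $(\omega,\rho)$ is locally Lipschitz, $F$ is differentiable, with
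derivative equal to the partial derivative of $f$ in $\beta$ or $\alpha$. These
are $(\rho-2\omega)/(2\beta^2)$ and
$-\E_{\sP_\alpha}\nabla_\alpha\log g(\theta,\alpha)$, and both are continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:static}(b)]
Write $\widehat F=\frac{n}{2d}\log\frac{2\pi}{\beta}+\frac{|\z|^2}{2d}
+\widehat G(\beta)$, where
\[\widehat G(\beta)=-\frac1d\log\int e^{-\frac\beta2|\X(\bt-\bt^*)|^2
+\sqrt\beta\,\z\cdot\X(\bt-\bt^*)}g^{\otimes d}(\bt)\,\d\bt,\]
and write $F=\frac\delta2\log\frac{2\pi}{\beta}+\frac\delta2+G(\beta)$. Then
$\widehat G(0)=0$. As $\beta\to0$, $\mse$ and $\mse_*$ stay bounded by
\eqref{eq:W2}. So $\omega\sim\rho\sim\delta\beta$, and \eqref{eq:f} gives
$G(0+)=0$. For each $\beta$, by \eqref{eq:overlaps}, \eqref{eq:noise},
\eqref{eq:ceta} and Lemma \ref{lem:envelope}(a), almost surely
\begin{align*}
\widehat G'(\beta)&=\frac{1}{2d}
\big\langle\X(\bt-\bt^*)\cdot(\X\bt-\y)\big\rangle
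=\frac{1}{2d}\big\langle|\X\bt-\y|^2+\beps\cdot(\X\bt-\y)\big\rangle\\
&\to\frac{c_\eta(0)-\omega}{2\beta^2}
=\frac{\rho-2\omega}{2\beta^2}+\frac{\delta}{2\beta}=G'(\beta).
\end{align*}
The first expression is at most $C\beta^{-1/2}$ in absolute value, by
\eqref{eq:W2}. Fubini's theorem and dominated convergence give
$\widehat G(\beta_0)\to G(\beta_0)$ almost surely.
\end{proof}

\section{Analysis of the adaptive dynamics}\label{sec:adaptive}

\begin{proof}[Proof of Theorem \ref{thm:adaptive}]
Let $\tilde\bt^t$ solve the first equation of \eqref{eq:langevin} with the
deterministic $\alpha^t$ in place of $\widehat\alpha^t$, with the same $\bt^0$
and $\b$. Let $q_t$ now be its law given the data. By Gr\"onwall's inequality
and Theorem \ref{thm:dmft}(a), almost surely
\[\sup_{t\le T}d^{-1/2}|\tilde\bt^t-\bt^t|
\le C_T\sup_{t\le T}|\widehat\alpha^t-\alpha^t|\to0.\]
Averaging as in Section \ref{sec:prelim}, we find that almost surely
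$\bar q_t\to\sP(\theta^*,\theta^t)$ in $W_2$, uniformly on $[0,T]$. The map
$\cG(\alpha,\cdot)$ is $W_2$-Lipschitz uniformly over $\alpha\in S$, so also
$\cG(\alpha^t,\bar q_t)\to\dot\alpha^t$ uniformly on $[0,T]$.

Set $\mathcal H_t=d^{-1}\KL(q_t\|q_{\alpha^t})$. Differentiating under the
integral gives $\nabla(\widehat F+R)(\alpha)=-\cG(\alpha,\bar q_\alpha)$, and
\eqref{eq:dissipation} becomes
\begin{equation}\label{eq:H}
\dot{\mathcal H}_t=-d^{-1}\FI(q_t\|q_{\alpha^t})
-\dot\alpha^t\cdot\big[\cG(\alpha^t,\bar q_t)
-\cG(\alpha^t,\bar q_{\alpha^t})\big].
\end{equation}
We use this identity twice.

First, it gives $\frac{\d}{\d t}[\mathcal H_t+(\widehat F+R)(\alpha^t)]
\le-\dot\alpha^t\cdot\cG(\alpha^t,\bar q_t)$. By \eqref{eq:initial} and
$R\ge0$, the quantity in brackets starts below a constant and always stays above
a constant. Integrating over $[0,T]$, and letting $n,d\to\infty$ and then
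$T\to\infty$, we obtain
\begin{equation}\label{eq:energy}
\int_0^\infty|\dot\alpha^t|^2\d t<\infty.
\end{equation}

Second, by \eqref{eq:OV}, the Fisher information term in \eqref{eq:H} is at most
$-c\mathcal H_t$. The difference in brackets has norm at most
$CW_2(\bar q_t,\bar q_{\alpha^t})\le C\sqrt{\mathcal H_t}$. Young's inequality
gives $\dot{\mathcal H}_t\le-c\mathcal H_t+C|\dot\alpha^t|^2$, and
$\mathcal H_0\le C$ by \eqref{eq:initial}. For each fixed $t$ we have
$\bar q_{\alpha^t}\to\sP_{\alpha^t}$ almost surely, by Corollary
\ref{cor:static}(a). Hence
\begin{equation}\label{eq:track}
W_2(\sP(\theta^*,\theta^t),\sP_{\alpha^t})^2
\le C\limsup_{n,d\to\infty}\mathcal H_t
\le Ce^{-ct}+C\int_0^te^{-c(t-s)}|\dot\alpha^s|^2\d s,
\end{equation}
which tends to $0$ as $t\to\infty$ by \eqref{eq:energy}.

By \eqref{eq:track} and Lemma \ref{lem:envelope}(b),
\[\dot\alpha^t+\nabla(F+R)(\alpha^t)
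=\cG(\alpha^t,\sP(\theta^*,\theta^t))-\cG(\alpha^t,\sP_{\alpha^t})\to0.\]
Average this over $[t,t+1]$. Since $\int_t^{t+1}|\dot\alpha^s|\d s\to0$ by
\eqref{eq:energy}, and $\nabla(F+R)$ is uniformly continuous on $S$, we get
$\nabla(F+R)(\alpha^t)\to0$. So every limit point of $\alpha^t$ lies in $\Crit$,
and by compactness the distance from $\alpha^t$ to $\Crit$ tends to $0$. The set
of limit points of a bounded continuous path is connected. It is therefore a
single point when the points of $\Crit$ are isolated.

If $\alpha^t\to\alpha^\infty$, then \eqref{eq:track} and the continuity of
$\alpha\mapsto\sP_\alpha$ give $\sP(\theta^*,\theta^t)\to\sP_{\alpha^\infty}$ in
$W_2$. The last assertion now follows from Theorem \ref{thm:dmft}(a).
\end{proof}

\end{document}
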